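\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\iso}{\mathrm{iso}_{<2}}

\begin{document}

\title[Isometries of Lipschitz spaces]{A short proof of the Araujo--Dubarbie theorem on isometries of Lipschitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Araujo and Dubarbie described all surjective linear isometries from $\Lip(X,E)$ onto $\Lip(Y,F)$, for arbitrary metric spaces $X$, $Y$ and strictly convex normed spaces $E$, $F$, complete or not. We give a short, self-contained proof of their description. Both the weighted composition maps and the exceptional isometries are obtained from one lemma, which recognizes a point evaluation from the fact that it computes the supremum norm on an open set of functions.
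\end{abstract}

\maketitle

\section{Introduction}

When bounded Lipschitz functions are normed by the larger of the supremum norm and the Lipschitz number, a surjective linear isometry need not be a weighted composition map. Two points at distance $1$ already give an example, since $(s,t)\mapsto(s,s-t)$ preserves $\max\{|s|,|t|,|s-t|\}$. A full description must therefore contain two things:
\begin{enumerate}
\item a criterion for an isometry to be a weighted composition map;
\item a formula for the other isometries, and a description of the metric spaces on which they occur.
\end{enumerate}

For scalar functions, Mayer-Wolf \cite{M} treated compact spaces with a metric $d^\alpha$, $0<\alpha<1$, and Weaver \cite{W1} treated complete $1$-connected spaces. Jim\'enez-Vargas and Villegas-Vallecillos \cite{JV} allowed values in a strictly convex Banach space, for compact base spaces and isometries fixing a nonzero constant function. Araujo and Dubarbie \cite{AD} then settled (1) and (2) for all metric spaces and all strictly convex normed spaces.

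Later work has relaxed strict convexity. Botelho, Fleming and Jamison \cite{BFJ} did so through extreme points of the dual ball. Mojahedi and Sady \cite{MS1,MS2} did so through extreme points and $T$-sets, and the argument in \cite{MS1} is short. For Lipschitz spaces, these results assume compact base spaces and a condition on the images of constant functions, so they cover only part of (1) and none of (2). We know of no proof of the full result other than the original one.

The purpose of this paper is to prove the full result in a simpler way. The proof in \cite{AD} passes through biseparating maps, a matching of $1$-components and two separate constructions of points as limits of Cauchy sequences, and it takes more than twenty-five auxiliary statements. We use none of these devices and need six auxiliary statements. Evaluation at a given point computes the norm on an open set of functions (Lemma~\ref{peak}), and an isometry transports open sets. Conversely, an operator which computes the supremum norm on an open set factors through a point evaluation (Lemma~\ref{key}). This gives (1), and completeness has to be discussed only once. For (2) we transport multiplication by a characteristic function through the isometry. The same two lemmas show that the resulting projection is composition with a retraction, and that retraction determines the exceptional part of the isometry.

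Several ingredients are borrowed. Peak functions have been used for isometries since Banach. Variational principles were brought to Banach--Stone theorems on complete metric spaces by Bachir \cite{B1,B2}; we use Ekeland's principle \cite{Ek}. From \cite{AD} we take the definitions, the perturbation by constants, the series that handles noncomplete spaces, the idea of restricting the isometry to its exceptional set, and the final reduction of (2) to (1). Our test functions for distances are variants of theirs. No result of \cite{AD} is assumed.

\section{Preliminaries and notation}

Metric spaces are nonempty, all metrics are written $d$, and $\widehat X$ is the completion of $X$. Throughout, $E$ and $F$ are nonzero normed spaces over the same field, $\mathbb R$ or $\mathbb C$. They are \emph{strictly convex}: the sum of two distinct unit vectors has norm less than $2$. It follows that
\begin{equation}\label{sc}
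\|\xi+\eta\|\le\|\xi\| \ \text{ and }\ \|\xi-\eta\|\le\|\xi\| \quad\Longrightarrow\quad \eta=0 .
\end{equation}
We write $I(E,F)$ for the set of linear isometries of $E$ onto $F$.

The space $\Lip(X,E)$ consists of the bounded Lipschitz maps $f:X\to E$, with norm $\|f\|_L=\max\{\|f\|_\infty,L(f)\}$, where $L(f)$ is the Lipschitz number. The constant function with value $e$ is $\tilde e$, the characteristic function of a set $A$ is $\chi_A$, and $t_+=\max\{t,0\}$. For a bounded real Lipschitz function $k$ we have $\|kf\|_L\le(\|k\|_\infty+L(k))\|f\|_L$.

The space $\Lip(X,E)$ is complete exactly when $E$ is. Hence, if there is a surjective linear isometry $T:\Lip(X,E)\to\Lip(Y,F)$, then $E$ and $F$ are both complete or both noncomplete. In the first case functions extend to the completions with the same norm, and $T$ induces an isometry $\widehat T$ of $\Lip(\widehat X,E)$ onto $\Lip(\widehat Y,F)$.

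The next three definitions come from \cite{AD}. Let $\iso(Y,X)$ be the set of bijections $h:Y\to X$ such that $h$ and $h^{-1}$ preserve all distances smaller than $2$.

\begin{definition}
A map $T:\Lip(X,E)\to\Lip(Y,F)$ is \emph{standard} if
\[
Tf(y)=J_y f(h(y)) \qquad (f\in\Lip(X,E),\ y\in Y),
\]
where $h\in\iso(Y,X)$, $J_y\in I(E,F)$, and $J_y=J_{y'}$ whenever $d(y,y')<2$. A surjective linear isometry $T$ is \emph{nonstandard} if neither $T$ nor, when it is defined, $\widehat T$ is standard.
\end{definition}

\begin{definition}
For a surjective linear isometry $T:\Lip(X,E)\to\Lip(Y,F)$, let
\[
\mathfrak A(T)=\{y\in Y: T\tilde e(y)=0 \text{ for all } e\in E\},\qquad \mathfrak B(T)=Y\setminus\mathfrak A(T).
\]
We say that $T$ has \emph{Property} $\mathbf P$ if $\mathfrak A(T)=\emptyset$.
\end{definition}

\begin{definition}
A metric space $Y$ is of \emph{type} $\mathbf A$ if it has a partition into nonempty sets $A$, $B$ and a map $\varphi:A\to B$ such that, for $a,a'\in A$ and $b\in B$,
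\begin{gather}
\min\{2,d(a,b)\}=\min\{2,\,1+d(\varphi(a),b)\},\label{A1}\\
d(a,a')<2\ \Longrightarrow\ \varphi(a)=\varphi(a').\label{A2}
\end{gather}
The associated \emph{purely nonstandard} map $S_\varphi$ on $\Lip(Y,F)$ is given by $S_\varphi g=g$ on $B$ and $S_\varphi g=g\circ\varphi-g$ on $A$.
\end{definition}

Condition \eqref{A1} combines the first two conditions in \cite[Definition~2.4]{AD}. It gives $d(a,\varphi(a))=1$.

\begin{remark}\label{easy}
If $d(y,y')\ge2$, then $\|g(y)-g(y')\|\le\|g\|_\infty\, d(y,y')$. So in computing $\|g\|_L$ only pairs at distance less than $2$ matter. In particular, standard maps are surjective linear isometries, and they have Property $\mathbf P$.

The map $S_\varphi$ is also a surjective linear isometry. It is its own inverse, so it is enough to show that $\|S_\varphi g\|_L\le1$ when $\|g\|_L\le1$. Since $d(a,\varphi(a))=1$, we have $\|S_\varphi g\|_\infty\le1$. For two points of $B$, or two points of $A$ at distance less than $2$, the increment of $S_\varphi g$ equals that of $g$ up to sign, by \eqref{A2}. For $a\in A$ and $b\in B$ with $d(a,b)<2$, \eqref{A1} gives
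\[
\|S_\varphi g(a)-S_\varphi g(b)\|\le\|g(a)\|+\|g(\varphi(a))-g(b)\|\le d(a,b).
\]
\end{remark}

Replacing $d$ by $\min\{d,2\}$ changes neither the normed space $\Lip(X,E)$, nor completeness, nor any of the above definitions (compare \cite[Proposition~1.7.1]{W}). \emph{In all proofs we therefore assume that $d\le2$.} Then $\iso(Y,X)$ is the set of surjective isometries, and $\|(1-d(\cdot,x))e\|_L=\|e\|$ for all $x\in X$ and $e\in E$.

Suppose that a metric space is partitioned into sets $A$, $B$ with $d(A,B)\ge1$. Extending a function on $A$ or on $B$ by zero then preserves $\|\cdot\|_L$, and we identify the function with its extension. For $f_1\in\Lip(A,E)$ and $f_2\in\Lip(B,E)$,
\begin{equation}\label{split}
\begin{aligned}
\|f_1+f_2\|_L&=\max\Big\{\|f_1\|_L,\ \|f_2\|_L,\ \sup_{a\in A,\,b\in B}\frac{\|f_1(a)-f_2(b)\|}{d(a,b)}\Big\}\\
&\le\max\big\{\|f_1\|_L,\ \|f_2\|_L,\ \|f_1\|_\infty+\|f_2\|_\infty\big\}.
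\end{aligned}
\end{equation}

Finally, we recall Ekeland's principle \cite{Ek}. \emph{If $\omega$ is a bounded continuous real function on a complete metric space and $\varepsilon>0$, there is a point $x$ such that $\omega(z)\le\omega(x)+\varepsilon d(z,x)$ for all $z$.} For a proof, start at any $x_1$, let $C_n=\{z:\omega(z)\ge\omega(x_n)+\varepsilon d(z,x_n)\}$, and choose $x_{n+1}\in C_n$ with $\omega(x_{n+1})>\sup_{C_n}\omega-2^{-n}$. The closed sets $C_n$ decrease and their diameters tend to $0$. Their common point is the required $x$.

\section{Main results}

The following are Theorems~3.1 and~3.4 of \cite{AD}. They are proved in Sections~\ref{withP} and~\ref{withoutP}, respectively. Both involve the hypothesis
\begin{equation}
\text{$X$ and $Y$ are complete, or one of $E$, $F$ is not complete.}\tag{H}
\end{equation}

\begin{theorem}\label{main1}
Let $T:\Lip(X,E)\to\Lip(Y,F)$ be a surjective linear isometry. Then $E$ and $F$ are linearly isometric. If $T$ has Property $\mathbf P$ and {\rm(H)} holds, then $T$ is standard.
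\end{theorem}

\begin{theorem}\label{main2}
Assume {\rm(H)}. A nonstandard isometry of $\Lip(X,E)$ onto $\Lip(Y,F)$ exists if and only if $X$ and $Y$ are of type $\mathbf A$, the set $\iso(Y,X)$ is nonempty, and $E$ and $F$ are linearly isometric. Every such isometry has the form $T=S_\varphi\circ T'$, where $T':\Lip(X,E)\to\Lip(Y,F)$ is standard and $S_\varphi$ is a purely nonstandard map on $\Lip(Y,F)$.
\end{theorem}

If (H) fails, then $E$ and $F$ are complete, and the description applies to $\widehat T$ (\cite[Corollary~3.3 and Remark~3.5]{AD}).

\begin{corollary}\label{complete}
Let $E$ and $F$ be complete, and let $T:\Lip(X,E)\to\Lip(Y,F)$ be a surjective linear isometry. If $T$ has Property $\mathbf P$, then $\widehat T$ is standard. Otherwise $\widehat T=S_\varphi\circ T'$, with $T'$ standard and $S_\varphi$ purely nonstandard on $\Lip(\widehat Y,F)$.
\end{corollary}

\section{Isometries with Property $\mathbf P$}\label{withP}

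We begin with two lemmas in which no isometry appears.

\begin{lemma}\label{peak}
For each $y\in Y$ there is a nonempty open subset of $\Lip(Y,F)$ on which $\|g\|_L=\|g(y)\|$.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi\in F$, and let $g=(1-d(\cdot,y)/2)\xi+k$ with $\|k\|_L<1/4$. Then $L(g)<3/4<\|g(y)\|$. For $z\in Y$ and $s=d(z,y)/2\in[0,1]$,
\[
g(z)=(1-s)g(y)+s\,k(y)+\big(k(z)-k(y)\big).
\]
Hence $\|g(z)\|\le(1-s)\|g(y)\|+3s/4\le\|g(y)\|$.
\end{proof}

\begin{lemma}\label{key}
Suppose that $X$ is complete or that $F$ is not complete. Let $Q:\Lip(X,E)\to F$ be a bounded linear map such that
\begin{enumerate}
\item[(a)] each $\xi\in F$ equals $Qu$ for some $u$ with $\|u\|_L\le\|\xi\|$;
\item[(b)] $\|Qv\|=\|v\|_\infty$ for all $v$ in a nonempty open set $U$.
\end{enumerate}
Then there is $x\in X$ such that $Qf=0$ whenever $f(x)=0$.
\end{lemma}

\begin{proof}
After rescaling $U$, we may take $u\in U$ with $\|u\|_\infty=1$. Let $\omega$ be the continuous extension of $\|u(\cdot)\|$ to $\widehat X$. Fix $0<\varepsilon<1/8$ so small that $U$ contains the closed ball with centre $u$ and radius $12\varepsilon\|u\|_L$. By Ekeland's principle there is $x\in\widehat X$ with $\omega\le\omega(x)+\varepsilon d(\cdot,x)$. In particular $\omega(x)\ge1-2\varepsilon>1/2$. The function $v=(1-4\varepsilon d(\cdot,x))u$ lies in $U$, and for $z\in X$,
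\[
\|v(z)\|\le\big(1-4\varepsilon d(z,x)\big)\big(\omega(x)+\varepsilon d(z,x)\big)\le\omega(x)-\varepsilon d(z,x).
\]
Taking points of $X$ that converge to $x$, we see that $\|Qv\|=\|v\|_\infty=\omega(x)$.

Let $f\in\Lip(X,E)$ satisfy $\|f(\cdot)\|\le C\,d(\cdot,x)$ for some constant $C$. For small $t>0$ we have $v\pm tf\in U$ and $\|v\pm tf\|_\infty\le\omega(x)$. Thus $\|Qv\pm tQf\|\le\|Qv\|$, and $Qf=0$ by \eqref{sc}. This proves the lemma if $x\in X$.

Suppose that $x\notin X$. We show that $F$ is complete, contrary to the hypothesis. It suffices to prove that every series $\sum\xi_n$ in $F$ with $\|\xi_n\|\le4^{-n}$ converges. Choose $u_n$ with $Qu_n=\xi_n$ and $\|u_n\|_L\le4^{-n}$, and put $f_n=(1-2^nd(\cdot,x))_+u_n$. The previous paragraph applies to $u_n-f_n$, so $Qf_n=\xi_n$. At each point of $X$ only finitely many $f_n$ are nonzero, so $f=\sum f_n$ takes values in $E$. Since $\|f_n\|_L\le(1+2^n)4^{-n}$, the series converges to $f$ in $\Lip(X,E)$. Hence $\sum\xi_n$ converges to $Qf$.
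\end{proof}

From now on $T:\Lip(X,E)\to\Lip(Y,F)$ is a surjective linear isometry, and
\[
A=\mathfrak A(T),\quad B=\mathfrak B(T),\quad A'=\mathfrak A(T^{-1}),\quad B'=\mathfrak B(T^{-1}).
\]
The sets $B$ and $B'$ are nonempty, because $T$ and $T^{-1}$ are injective. The next proposition does not require Property $\mathbf P$.

\begin{proposition}\label{onB}
Assume {\rm(H)}. There are a surjective isometry $h:B\to B'$ and maps $J_y\in I(E,F)$, $y\in B$, such that
\begin{equation}\label{rep}
Tf(y)=J_yf(h(y))\qquad(f\in\Lip(X,E),\ y\in B),
\end{equation}
and $J_y=J_{y'}$ whenever $d(y,y')<2$. Moreover, $d(A,B)\ge1$ and $d(A',B')\ge1$, where the distance to the empty set is $\infty$.
\end{proposition}

\begin{proof}
Fix $y\in B$ and let $Qf=Tf(y)$. Condition (a) of Lemma~\ref{key} holds with $u=T^{-1}\tilde\xi$. By Lemma~\ref{peak}, $\|Qv\|=\|v\|_L$ on a nonempty open set $U$. Suppose that some $v\in U$ has $\|v\|_\infty<\|v\|_L$. Then for each $e\in E$ and small $t>0$,
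\[
\|Qv\pm tQ\tilde e\|\le\|v\pm t\tilde e\|_L=L(v)=\|Qv\|.
\]
By \eqref{sc}, $Q\tilde e=0$ for all $e$, which contradicts $y\in B$. So (b) holds as well. Let $h(y)$ be a point given by Lemma~\ref{key}. Subtracting the constant $f(h(y))$ from $f$ gives \eqref{rep}, where $J_y$ is the linear contraction $e\mapsto T\tilde e(y)$. Taking $f=T^{-1}\tilde\xi$ with $\xi\ne0$ shows that $h(y)\in B'$.

In the same way $T^{-1}g(x)=K_xg(h'(x))$ for $x\in B'$, with $h'(x)\in B$ and $\|K_x\|\le1$. Thus $g(y)=J_yK_{h(y)}\,g(h'(h(y)))$ for all $g$. This forces $h'(h(y))=y$ and $J_yK_{h(y)}=\mathrm{id}$. By symmetry, $h'=h^{-1}$ and $K_{h(y)}=J_y^{-1}$. Since $J_y$ and its inverse are contractions, $J_y\in I(E,F)$.

Take distinct $y,y'\in B$ and a unit vector $\xi\in F$. Put $\delta=d(h(y),h(y'))$, $e=J_y^{-1}\xi$, $e'=J_{y'}^{-1}\xi$, and
\[
f=e-\min\{1,\,d(\cdot,h(y))/\delta\}\,(e+e').
\]
The values of $f$ lie on the segment from $e$ to $-e'$, and $Tf(y)-Tf(y')=2\xi$. Therefore
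\[
\frac{2}{d(y,y')}\le\|f\|_L\le\max\Big\{1,\frac{\|e+e'\|}{\delta}\Big\}\le\frac2\delta .
\]
So $\delta\le d(y,y')$, and equality holds by symmetry. If $\delta<2$, the same display gives $\|e+e'\|=2$, so $e=e'$. As $\xi$ was arbitrary, $J_y=J_{y'}$.

Finally, for a unit vector $e\in E$, the $1$-Lipschitz function $T\tilde e$ vanishes on $A$ and has unit values on $B$. Hence $d(A,B)\ge1$, and likewise $d(A',B')\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Proposition~\ref{onB} applies to $T$ or to $\widehat T$, so $I(E,F)\neq\emptyset$. Now assume (H) and $A=\emptyset$. For $e\ne0$, the function $\chi_{A'}\tilde e$ is Lipschitz, and $T$ maps it to $0$ by \eqref{rep}. Hence $A'=\emptyset$, and the proposition says that $T$ is standard.
\end{proof}

\section{Isometries without Property $\mathbf P$}\label{withoutP}

In the first three results of this section we assume (H) and $A\ne\emptyset$. By \eqref{rep}, $f$ vanishes on $B'$ if and only if $Tf$ vanishes on $B$. So $A'\neq\emptyset$, and $T$ restricts to a surjective linear isometry
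\[
T_A:\Lip(A',E)\to\Lip(A,F).
\]
The sets $A$, $B$, $A'$, $B'$ are closed, so they are complete when $X$ and $Y$ are.

\begin{lemma}\label{onA}
The map $T_A$ preserves the supremum norm and is standard.
\end{lemma}

\begin{proof}
Let $f\in\Lip(A',E)$ and $a\in A$. Write $Tf(a)=r\xi$ with $r\ge0$ and $\|\xi\|=1$. The function $w=T^{-1}\tilde\xi$ has norm $1$ and vanishes on $A'$. With $t=\|f\|_L$, \eqref{split} gives
\[
r+t=\|T(f+tw)(a)\|\le\|f+tw\|_L\le\|f\|_\infty+t .
\]
Thus $\|T_Af\|_\infty\le\|f\|_\infty$, and equality holds by symmetry.

Fix $a\in A$. By Lemma~\ref{peak}, $\|T_Av(a)\|=\|T_Av\|_\infty=\|v\|_\infty$ on a nonempty open set. So Lemma~\ref{key} applies to the surjection $f\mapsto T_Af(a)$. This map then depends only on the value of $f$ at one point, and so it cannot annihilate all constants. Hence $T_A$ has Property $\mathbf P$, and it is standard by Theorem~\ref{main1}.
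\end{proof}

Define a linear contraction $\Pi$ on $\Lip(Y,F)$ by
\[
\Pi g=T(\chi_{B'}\,T^{-1}g).
\]
By \eqref{rep}, $\Pi g=g$ on $B$, and $\Pi g$ depends only on $g|_B$. Also $\Pi\tilde\xi=\tilde\xi$, because $T^{-1}\tilde\xi$ vanishes on $A'$.

\begin{proposition}\label{retract}
For each $a\in A$ there is $\varphi(a)\in B$ such that $d(a,\varphi(a))=1$ and $\Pi g(a)=g(\varphi(a))$ for all $g\in\Lip(Y,F)$.
\end{proposition}

\begin{proof}
Put $Dg=g(a)-\Pi g(a)=T_A(\chi_{A'}T^{-1}g)(a)$. Since $T_A$ is standard, there is $x\in A'$ with $\|Dg\|=\|T^{-1}g(x)\|$ for all $g$. Hence
\begin{equation}\label{D}
\|Dg\|\le\|g\|_L ,
\end{equation}
and, by Lemma~\ref{peak} at $x$, equality holds on a nonempty open set $W$.

Let $\rho=d(\cdot,a)$, so that $1\le\rho\le2$ on $B$. We shall apply Lemma~\ref{key} to
\[
Q:\Lip(B,F)\to F,\qquad Qk=\Pi(\rho k)(a).
\]
Condition (a) holds, since $Q(\xi/\rho)=\xi$ and $\xi/\rho$ has norm at most $\|\xi\|$ in $\Lip(B,F)$.

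We first show that $\|Qk\|\le\|k\|_\infty$. Write $Qk=r\xi$ with $r\ge0$ and $\|\xi\|=1$, and put $M=\|k\|_\infty$ and $t=\|\rho k\|_L\ge M$. Let $g=\rho k$ on $B$ and $g=-t(1-\rho)_+\xi$ on $A$. Both pieces have norm at most $t$. Take $y\in A$ and $b\in B$. If $\rho(y)\ge1$, then $\|g(y)-g(b)\|\le t$. If $\rho(y)<1$, then
\[
\|g(y)-g(b)\|\le t\big(1-\rho(y)\big)+M\big(\rho(y)+d(y,b)\big)\le t+M\,d(y,b).
\]
As $d(y,b)\ge1$, \eqref{split} gives $\|g\|_L\le t+M$. But $Dg=-(t+r)\xi$, so $r\le M$ by \eqref{D}.

Next, for $g\in\Lip(Y,F)$ let $k_g$ be the restriction of $(g-g(a))/\rho$ to $B$. Then $Qk_g=-Dg$, so for $g\in W$,
\[
\|k_g\|_\infty\le L(g)\le\|g\|_L=\|Qk_g\|\le\|k_g\|_\infty .
\]
The set $\{k_g:g\in W\}$ is open, because $k_g+k=k_{g+\rho k}$ for $k\in\Lip(B,F)$. This proves (b).

Let $b\in B$ be the point given by Lemma~\ref{key}. For every $g$, the function $(g-g(b))/\rho$ on $B$ vanishes at $b$. So $Q$ annihilates it, which means that $\Pi g(a)=g(b)$. For a unit vector $\xi$ and $g=(1-\rho)\xi$, \eqref{D} now gives $\rho(b)\le1$. Thus $\varphi(a)=b$ has the required properties.
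\end{proof}

\begin{lemma}\label{typeA}
The partition $Y=A\cup B$ and the map $\varphi$ satisfy \eqref{A1} and \eqref{A2}.
\end{lemma}

\begin{proof}
Fix unit vectors $e\in E$ and $\xi\in F$.

Let $a\in A$, $b\in B$ and $\delta=d(\varphi(a),b)$. We have $d(a,b)\le1+\delta$, so for \eqref{A1} it suffices to show that $d(a,b)\ge1+\min\{1,\delta\}$ when $d(a,b)<2$. Applying the contraction $\Pi$ to $(1-d(\cdot,b))\xi$ and comparing the values at $a$ and $b$ gives $\delta\le d(a,b)<2$. Hence $J_{\varphi(a)}=J_b$. Let
\[
f=\min\{1,\,d(\cdot,h(\varphi(a)))\}\,e ,
\]
so that $\|f\|_L\le1$. Since $\tilde e-f$ vanishes on $A'$, its image under $T$ is fixed by $\Pi$. Therefore
\[
-Tf(a)=T(\tilde e-f)(a)=T(\tilde e-f)(\varphi(a))=J_be .
\]
On the other hand, $Tf(b)=\min\{1,\delta\}J_be$. Thus $1+\min\{1,\delta\}\le d(a,b)$.

Now let $a,a'\in A$ with $0<\delta:=d(a,a')<2$. Put $\varepsilon=(2-\delta)/4$ and
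\[
k=\chi_A\,\big(\delta/2-\min\{\delta,d(\cdot,a)\}\big)\xi,\qquad g=-\varepsilon\, d(\cdot,\varphi(a))\,\xi .
\]
Then $\|k\|_L\le1$ and $\|g\|_L\le1-\delta/2$. By Lemma~\ref{onA}, $\|T^{-1}k\|_\infty=\delta/2$. So \eqref{split} gives
\[
\|k+\Pi g\|_L=\|T^{-1}k+\chi_{B'}T^{-1}g\|_L\le1 .
\]
The values of $k+\Pi g$ at $a$ and $a'$ differ by $\big(\delta+\varepsilon\, d(\varphi(a),\varphi(a'))\big)\xi$. Hence $\varphi(a)=\varphi(a')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Under (H), either $\widehat T=T$ or $\widehat T$ is undefined, so nonstandard simply means not standard. Let $T$ be nonstandard. Then $A\ne\emptyset$ by Theorem~\ref{main1}, and $Y$ is of type $\mathbf A$ by Lemma~\ref{typeA}. By Remark~\ref{easy}, $T'=S_\varphi\circ T$ is a surjective linear isometry. We have $T'\tilde e(b)=J_be$ for $b\in B$ and $T'\tilde e(a)=J_{\varphi(a)}e$ for $a\in A$. So $T'$ has Property $\mathbf P$ and is standard, and $T=S_\varphi\circ T'$. The existence of $T'$ shows that $I(E,F)$ and $\iso(Y,X)$ are nonempty. Any element of $\iso(Y,X)$ carries the type $\mathbf A$ structure of $Y$ to $X$.

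Conversely, let $Y$ be of type $\mathbf A$ with map $\varphi$, and take $h\in\iso(Y,X)$ and $J\in I(E,F)$. Then $f\mapsto S_\varphi(J\circ f\circ h)$ is a surjective linear isometry. It sends every constant to a function vanishing on the domain of $\varphi$, so it is not standard.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{complete}]
The isometry $\widehat T$ satisfies (H), and $\mathfrak A(T)=Y\cap\mathfrak A(\widehat T)$. By Proposition~\ref{onB}, $\mathfrak A(\widehat T)$ is open in $\widehat Y$, so it meets $Y$ unless it is empty. Thus $T$ has Property $\mathbf P$ if and only if $\widehat T$ does. Now apply Theorems~\ref{main1} and~\ref{main2} to $\widehat T$.
\end{proof}

\end{document}
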